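\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rmrk}[theorem]{Remark}
\newenvironment{remark}{\begin{rmrk}\em}{\end{rmrk}}
\numberwithin{equation}{section}

\newcommand{\qed}{\hfill{\small Q.E.D.}\par\medskip}
\newcommand{\proof}{\noindent\textsc{Proof.} }
\newcommand{\R}{\mathbb{R}}
\newcommand{\ps}{\mathcal{M}}
\newcommand{\rp}{\R_0^+}
\newcommand{\gou}{\mathcal{G}_{\mathrm{unif}}}
\newcommand{\avg}{\overline{\mu}}
\newcommand{\trop}{\widehat{T}}
\newcommand{\dis}{\mathcal{D}}

\begin{document}

\title{\textbf{A short proof of global-local mixing for uniformly global observables}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Canestrari and Lenci on global-local
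mixing, relative to uniformly global observables, for full-branched maps with one
indifferent fixed point. The half-line and the unit interval are treated together.
The main step is a bound on the ordinary distortion of the inverse branches,
obtained by writing down a solution of one linear inequality. For the interval we
recover the theorem exactly as stated. For the half-line the original statement
lacks a hypothesis, as we show by an example. We prove that it holds if and only if
the mean return time to the uniformly expanding region is infinite.

\bigskip\noindent
\textbf{Mathematics Subject Classification (2020):} 37A40, 37A25, 37E05.

\bigskip\noindent
\textbf{Keywords:} infinite ergodic theory, global-local mixing, intermittent maps,
distortion.
\end{abstract}

\section{Introduction}

Global-local mixing \cite{lcmp} expresses loss of memory for a map of an infinite
measure space. It pairs an integrable function, called a \emph{local observable},
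with a bounded function that has a mean value at large scales, called a
\emph{global observable}.

Our space $\ps$ is either $\rp=[0,+\infty)$ or $(0,1]$, and $m$ is the Lebesgue
measure on it. A \emph{reference measure} is an infinite measure $\mu$, equivalent
to $m$ and finite on compact subsets of $\ps$. A function $F\in L^\infty$ is a
\emph{uniformly global observable}, with \emph{infinite-volume average} $\avg(F)$, if
\begin{equation}\label{def-avg}
  \lim_{r\to\infty}\ \sup_{\mu(V)\ge r}
  \left|\frac1{\mu(V)}\int_V F\,d\mu-\avg(F)\right|=0,
\end{equation}
where $V$ ranges over all compact intervals in $\ps$. These functions form the space
$\gou(\mu)$. Write $\mu(g):=\int g\,d\mu$. Given a subspace
$\mathcal G\subseteq\gou(\mu)$, we call $(T,\mu)$ \emph{global-local mixing} for
$\mathcal G$ if
\begin{equation}\label{glm}
  \lim_{n\to\infty}\mu((F\circ T^n)g)=\avg(F)\,\mu(g)
  \qquad\text{for all } F\in\mathcal G,\ g\in L^1(\mu),
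\end{equation}
and \emph{fully} global-local mixing if this holds with $\mathcal G=\gou(\mu)$.

For maps with an indifferent fixed point, limits of type (\ref{glm}) were first
obtained in \cite{bgl,bl}, under conditions which make the transfer operator
preserve monotonic functions. Canestrari and Lenci \cite{cl} removed these
conditions for uniformly global observables. They use invariant cones, defined by
bounds on logarithmic derivatives. On the interval they modify the reference
measure by a gluing construction and estimate the transfer operator of the modified
measure, which takes eight lemmas; the half-line takes five more. Later, Coates and
Melbourne \cite{cm} treated a larger class of observables, for intermittent maps
that need not be Markov. Their conclusion is stronger than the one considered here,
but it rests on operator renewal theory \cite{g,mt} and requires precise asymptotics
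for the return times.

In this paper we give a short proof of the main theorem of \cite{cl}, which is
stated there in two parts, one for each space. The part on the interval
\cite[Thm.~2.11]{cl} is our Theorem \ref{thm-ui}, with no change. The part on the
half-line \cite[Thm.~2.8]{cl} is false as it stands in the version of May 2024: its
hypotheses allow a finite absolutely continuous invariant measure (Proposition
\ref{prop-example}). Our Theorem \ref{thm-rp} proves it for every map for which it is
true, and identifies these maps. They include all those which preserve a reference
measure.

The simplification comes from keeping the reference measure out of the dynamics. We
estimate only the Lebesgue distortion $|\phi''/\phi'|$ of the inverse branches
$\phi$ of the iterates of $T$. It is dominated by any non-negative solution of the
linear inequality (\ref{super}), and on the interval a solution is
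\[
  Ax^{-p}+C,
\]
where $p$ is the order of the indifferent fixed point. For $p>1$ the coefficient $A$
may be arbitrarily small. This replaces the glued measure, its transfer operator,
its cones and the estimates attached to them. The reference density $\ell$ enters
only at the end, through the fact that the distortion and $\ell'/\ell$ are both
$o(\ell)$. The only outside result used for the two theorems is Lin's criterion for
exactness, whose short proof we recall.

Several ingredients are borrowed. Controlling distortion by the chain rule goes back
to R\'enyi and Adler \cite{r,ad}, and to Thaler \cite{t80} for indifferent fixed
points. Our solution of (\ref{super}) on the half-line condenses
\cite[Lem.~3.4]{cl}, and the final averaging over intervals of equal measure is that
of \cite[Lem.~3.5]{cl}. The reduction to a single local observable is from
\cite{lpmu}, and integration over level sets is used as in \cite{bl}. The
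decomposition by the last visit to a set is standard in renewal theory and also
appears in \cite{cm}.

Section \ref{sec-setup} introduces the maps and states the results, and Section
\ref{sec-proofs} proves them.

\section{Setup}\label{sec-setup}

Let $\omega:=+\infty$ if $\ps=\rp$, and $\omega:=0$ if $\ps=(0,1]$. Our maps have
$N\ge2$ monotonic branches $\tau_j:=T|_{I_j}$, with $I_0$ adjacent to $\omega$. We
denote by $Y:=\ps\setminus I_0$ the compact interval where $T$ is uniformly
expanding, and by
\[
  R(x):=\inf\{n\ge1 \mid T^nx\in Y\}
\]
the return time to it. \emph{Exact} means that every set in
$\bigcap_nT^{-n}\mathscr B$ is null or conull for $m$, where $\mathscr B$ is the
Borel $\sigma$-algebra.

\subsection{Dependence of the infinite-volume average on the measure}

The following fact is needed only for the case $p=1$ of Theorem \ref{thm-ui}.

\begin{proposition}\label{prop-restr}
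Let $\mu,\nu$ be reference measures such that $w:=d\nu/d\mu$ is monotonic and bounded
on an interval $U$ which is a neighborhood of $\omega$. Then every $F\in\gou(\mu)$
belongs to $\gou(\nu)$, and $\overline\nu(F)=\avg(F)$.
\end{proposition}

\proof We may suppose $\avg(F)=0$ and $|F|\le1$. Given $\delta>0$, (\ref{def-avg})
provides $r$ such that $|\int_JF\,d\mu|\le\delta\mu(J)+r$ for all intervals $J$ with
compact closure in $\ps$. Let $V$ be a compact interval and $W:=\sup_Uw$. The sets
$J_s:=V\cap U\cap\{w>s\}$ are intervals, so Fubini's theorem gives
\[
  \left|\int_{V\cap U}F\,d\nu\right|
  =\left|\int_0^W\!\!\int_{J_s}F\,d\mu\,ds\right|\le\delta\,\nu(V)+rW .
\]
The rest of $V$ contributes at most $\nu(\ps\setminus U)<\infty$. Divide by $\nu(V)$,
let $\nu(V)\to\infty$, and then let $\delta\to0$. \qed

\subsection{Maps of the half-line}

Let $0=a_N<\dots<a_1<a_0=+\infty$ and $I_j:=(a_{j+1},a_j)$. The hypotheses of
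\cite{cl} are these.

\begin{itemize}
\item[(A1)] Each $\tau_j$ is a bijection onto $(0,+\infty)$, and is $C^2$ up to and
including the endpoint of $I_j$ at which it vanishes.
\item[(A2)] For $j\ge1$, $|\tau_j'|\ge\Lambda>1$. Moreover $\tau_0'>1$ on
$[a_1,+\infty)$, and $\tau_0'\to1$ at $+\infty$.
\item[(A3)] $\tau_0''/(\tau_0'-1)\to0$ at $+\infty$.
\item[(A4)] For $j\ge1$, $\tau_j''/(\tau_j')^2\to0$ at the endpoint of $I_j$ at which
$\tau_j$ diverges.
\item[(A5)] $T$ is exact.
\end{itemize}

\begin{theorem}\label{thm-rp}
Under (A1)--(A5), $(T,m)$ is fully global-local mixing if and only if
\begin{equation}\label{null}
  \int_YR\,dm=\infty .
\end{equation}
\end{theorem}

Condition (\ref{null}) is automatic when $T$ preserves $m$, or any other reference
measure; see Remark \ref{rk-inv}. In general it cannot be omitted.

\begin{proposition}\label{prop-example}
There is a map satisfying (A1)--(A5) which preserves a probability measure
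equivalent to $m$. For this map, $(T,m)$ is not fully global-local mixing.
\end{proposition}

\begin{remark}
The proof in \cite{cl} infers from exactness that $m((f\circ T^n)g)\to0$ for all
$f\in L^1\cap L^\infty$ and $g\in L^1$. This is proved in \cite[Thm.~3.5]{lpmu} for
maps preserving an infinite measure, and it does not extend to all non-singular maps.
Proposition \ref{prop-escape} takes the place of that step.
\end{remark}

\subsection{Maps of the unit interval}

Now let $0=a_0<\dots<a_N=1$ and $I_j:=(a_j,a_{j+1})$. The hypotheses are again those
of \cite{cl}.

\begin{itemize}
\item[(B1)] Each $\tau_j$ extends to a $C^2$ bijection $[a_j,a_{j+1}]\to[0,1]$.
\item[(B2)] For $j\ge1$, $|\tau_j'|\ge\Lambda>1$. Moreover $\tau_0'>1$ on $(0,a_1]$.
\item[(B3)] There are $p\ge1$ and $\chi>0$ with $\tau_0'(x)=1+\chi x^p+o(x^p)$ as
$x\to0^+$.
\item[(B4)] $T$ is exact.
\end{itemize}

Let $\lambda_p$ and $\lambda_{1+}$ be the measures with Lebesgue densities $x^{-p}$
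and $|\log x|/x$, respectively. Since $d\lambda_1/d\lambda_{1+}=1/|\log x|$,
Proposition \ref{prop-restr} shows that
\begin{equation}\label{restr}
  \gou(\lambda_{1+})\subseteq\gou(\lambda_1),\qquad
  \overline{\lambda_1}=\overline{\lambda_{1+}}\ \text{ on }\gou(\lambda_{1+}).
\end{equation}

\begin{theorem}\label{thm-ui}
Assume (B1)--(B4). For $p>1$, $(T,\lambda_p)$ is fully global-local mixing. For
$p=1$, $(T,\lambda_1)$ is global-local mixing for $\gou(\lambda_{1+})$.
\end{theorem}

\section{Proofs}\label{sec-proofs}

Until Section \ref{subs-example}, $T$ satisfies either (A1)--(A5) or (B1)--(B4), and
$\mu$ is the reference measure with density
\[
  \ell(x):=\begin{cases}
    1, & \ps=\rp;\\
    x^{-p}, & \ps=(0,1],\ p>1;\\
    |\log x|/x, & \ps=(0,1],\ p=1.
  \end{cases}
\]
In all three cases $\ell'/\ell=o(\ell)$ as $x\to\omega$.

The inverse branches $\phi_j:=\tau_j^{-1}$ are $C^2$ maps of $\ps$ into itself, with
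$0<|\phi_j'|<1$. The Perron--Frobenius operator
$\trop g:=\sum_j|\phi_j'|\,g\circ\phi_j$ satisfies $m((F\circ T)g)=m(F\,\trop g)$.
Exactness will be used only through Lin's theorem \cite{lin}:
\begin{equation}\label{lin}
  g\in L^1(m),\quad m(g)=0\qquad\Longrightarrow\qquad\|\trop^ng\|_1\to0 .
\end{equation}
Here is the usual proof (cf.\ \cite{a}). With $F_n:=\mathrm{sgn}(\trop^ng)$, we have
$\|\trop^ng\|_1=m((F_n\circ T^n)g)$. Any weak-$*$ cluster point of $(F_n\circ T^n)$ is
measurable for every $T^{-k}\mathscr B$. It is therefore constant, and its integral
against $g$ is zero.

\subsection{Distortion}

Put $\dis\phi:=|\phi''/\phi'|$, and let $B(x)$ be the supremum of $\dis\phi(x)$ over
all finite compositions $\phi$ of the maps $\phi_j$.

\begin{lemma}\label{lem-super}
If a function $b\ge0$ on $\ps$ satisfies
\begin{equation}\label{super}
  \dis\phi_j+|\phi_j'|\;b\circ\phi_j\le b\qquad\text{for all } j,
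\end{equation}
then $B\le b$.
\end{lemma}

\proof The chain rule gives
$\dis(\phi\circ\phi_j)\le\dis\phi_j+|\phi_j'|\,(\dis\phi)\circ\phi_j$. Use induction,
starting from $\dis(\mathrm{id})=0$. \qed

\begin{proposition}\label{prop-dist}
$B$ is bounded on compact subsets of $\ps$, and $B=o(\ell)$ as $x\to\omega$.
\end{proposition}

\proof \emph{The interval.} Set $\kappa:=\chi/(p+1)$. By (B3), as $x\to0^+$,
\[
  \phi_0'(x)=1-\chi x^p+o(x^p),\qquad \phi_0(x)=x\,(1-\kappa x^p+o(x^p)).
\]
Consequently $x^{-p}-\phi_0'\,\phi_0^{-p}\to\chi-p\kappa=\kappa$, where $\phi_0^{-p}$
means $1/\phi_0(x)^p$. Fix any $A>|\phi_0''(0)|/\kappa$. For $b=Ax^{-p}+C$,
inequality (\ref{super}) reads
\[
  \Big[A\big(x^{-p}-|\phi_j'|\,\phi_j^{-p}\big)-\dis\phi_j\Big]
  +C\,(1-|\phi_j'|)\ge0 .
\]
As $x\to0^+$, the square bracket tends to $A\kappa-|\phi_0''(0)|>0$ if $j=0$. It tends
to $+\infty$ if $j\ge1$, because then $\phi_j\ge a_1$. So it is positive on some
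$(0,\eta)$. On $[\eta,1]$ it is bounded, and $1-|\phi_j'|$ has a positive minimum.
Thus (\ref{super}) holds for large $C$, and
\[
  B(x)\le Ax^{-p}+C .
\]
For $p=1$ this is $o(|\log x|/x)$. For $p>1$ the expansion of $\phi_0'$ gives
$\phi_0''(0)=0$, so $A>0$ is arbitrary and $B=o(x^{-p})$.

\medskip
\emph{The half-line.} First, $\phi_0(x)>x$ for all $x$. Otherwise, since $\tau_0'>1$,
we would have $\tau_0(x)>x$ on some $[c,+\infty)\subset I_0$. The interval
$J:=(c,\tau_0(c))$ would then have pairwise disjoint forward images, and
$g=\trop1_J-1_J$ would violate (\ref{lin}).

By (A2)--(A4), the continuous functions
\[
  \psi_j:=\frac{\dis\phi_j}{1-|\phi_j'|}
  =\frac{|\tau_j''|}{|\tau_j'|\,(|\tau_j'|-1)}\circ\phi_j
\]
vanish at $+\infty$, so they have a common bound $A$. For $j\ge1$, $\phi_j'$ also
vanishes at $+\infty$: it is integrable, because $\phi_j$ is monotonic and bounded,
and so is its derivative, because $|\phi_j''|\le A|\phi_j'|$. Define
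\[
  b(x):=\sup_{y\ge x}\,\max\Big\{\psi_0(y),\
  \max_{j\ge1}\big(\dis\phi_j(y)+A|\phi_j'(y)|\big)\Big\}.
\]
Then $b$ decreases to $0$, and $b\le A$ because $\dis\phi_j\le A(1-|\phi_j'|)$. The
bound $b\le A$ gives (\ref{super}) for $j\ge1$. For $j=0$, add the inequalities
$\dis\phi_0\le(1-\phi_0')\,b$ and $\phi_0'\,b\circ\phi_0\le\phi_0'\,b$. Hence
$B\le b$. \qed

\subsection{Escape of mass}

We follow a single probability density: $g_0:=1_Y/m(Y)$ and $g_n:=\trop^ng_0$. For
$n\ge1$, $m(Y)\,g_n$ is the sum of $|\phi'|$ over all
$\phi=\phi_{j_1}\circ\dots\circ\phi_{j_n}$ with $j_1\ne0$. So $g_n$ is positive and
$C^1$, and
\begin{equation}\label{logder}
  |g_n'|\le B\,g_n\qquad(n\ge1).
\end{equation}
In particular, for each compact interval $K\subset\ps$,
\begin{equation}\label{harnack}
  \max_Kg_n\le C_K\min_Kg_n\qquad(n\ge1),
\end{equation}
with $C_K:=\exp\int_KB\,dm<\infty$. For $K=Y$ this also holds when $n=0$.

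\begin{proposition}\label{prop-escape}
If (\ref{null}) holds, then $\int_Kg_n\,dm\to0$ for every compact $K\subset\ps$. If it
fails, then $\int_Yg_n\,dm\not\to0$. On the interval, (\ref{null}) always holds.
\end{proposition}

\proof Let $u_n:=\int_Yg_n\,dm$ and $E_k:=Y\cap\{R>k\}$, so that
$\int_YR\,dm=\sum_{k\ge0}m(E_k)$. Sort the points of $Y$ by the time $n-k$ of their
last visit to $Y$ up to time $n$. This gives
$\sum_{k=0}^n\int_{E_k}g_{n-k}\,dm=1$. By (\ref{harnack}) with $K=Y$,
\begin{equation}\label{renewal}
  \frac{m(Y)}{C_Y}\le\sum_{k=0}^nm(E_k)\,u_{n-k}\le C_Y\,m(Y).
\end{equation}
If $\sum_km(E_k)<\infty$, the lower bound and dominated convergence rule out
$u_n\to0$. Suppose instead that the series diverges. By (\ref{lin}),
$u_{n-k}-u_n\to0$ for each fixed $k$, so the upper bound yields
\[
  \limsup_{n\to\infty}u_n\cdot\sum_{k=0}^Lm(E_k)\le C_Y\,m(Y)
  \qquad\text{for every } L.
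\]
Thus $u_n\to0$, and (\ref{harnack}) extends this from $Y$ to any larger compact
interval.

On the interval, let $x_0:=1$ and $x_{k+1}:=\phi_0(x_k)$. Then
$E_k\supseteq\phi_1((0,x_k))$, so $m(E_k)\ge x_k\min|\phi_1'|$. Since
$x\le\tau_0(x)\le x+cx^2$ for some $c$, we have $1/x_{k+1}-1/x_k\le c$. Hence
$x_k\ge1/(1+ck)$, and the series diverges. \qed

\begin{remark}\label{rk-inv}
Suppose that $T$ preserves a reference measure $\nu$, with density $h$. For a compact
interval $K$ we have $\trop^n(h1_K)\le h$, so (\ref{lin}) gives
$\limsup u_n\le\nu(Y)/\nu(K)$. Letting $K$ grow, we get $u_n\to0$; this is the
argument of \cite{lpmu}. By Proposition \ref{prop-escape}, (\ref{null}) holds.
\end{remark}

\subsection{Proof of Theorems \ref{thm-rp} and \ref{thm-ui}}

If (\ref{null}) fails on the half-line, then $m((1_Y\circ T^n)g_0)\not\to0$ by
Proposition \ref{prop-escape}, whereas $\overline m(1_Y)=0$. This is the ``only if''
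part of Theorem \ref{thm-rp}. In all the remaining cases (\ref{null}) holds.

Take $F\in\gou(\mu)$ with $\avg(F)=0$ and $|F|\le1$, and fix $\delta>0$. Choose $r$ so
that $|\int_VF\,d\mu|\le\delta r$ for every interval $V$ with $\mu(V)=r$. Divide $\ps$
into consecutive intervals $V_0,V_1,\dots$ of $\mu$-measure $r$, which accumulate at
$\omega$. By (\ref{logder}) and Proposition \ref{prop-dist}, the functions
$G_n:=g_n/\ell$ satisfy
\[
  |(\log G_n)'|\le B+|\ell'|/\ell=o(\ell)\qquad(x\to\omega),
\]
uniformly in $n\ge1$. As $\int_{V_i}\ell\,dm=r$, the oscillation of $\log G_n$ on
$V_i$ tends to zero when $i\to\infty$, uniformly in $n$. So there is $i_0$ such that,
for all $i\ge i_0$ and $n\ge1$,
\[
  c\le G_n\le(1+\delta)\,c\quad\text{on } V_i,\qquad\text{where } c:=\inf_{V_i}G_n .
\]
For these $i$ and $n$,
\[
  \left|\int_{V_i}Fg_n\,dm\right|
  \le c\left|\int_{V_i}F\,d\mu\right|+\int_{V_i}(G_n-c)\,d\mu
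  \le2\delta cr\le2\delta\int_{V_i}g_n\,dm .
\]
Sum over $i\ge i_0$. The first $i_0$ intervals lie in a compact set, so their
contribution vanishes as $n\to\infty$, by Proposition \ref{prop-escape}. Therefore
$\limsup|m(Fg_n)|\le2\delta$. Since $\delta$ is arbitrary,
$m((F\circ T^n)g_0)=m(Fg_n)\to0$.

Now apply (\ref{lin}) to $g-m(g)g_0$, and remove the normalization of $F$ by
linearity. We obtain
\begin{equation}\label{final}
  \lim_{n\to\infty}m((F\circ T^n)g)=\avg(F)\,m(g)
  \qquad\text{for all } F\in\gou(\mu),\ g\in L^1(m).
\end{equation}
On the half-line this completes the proof of Theorem \ref{thm-rp}. On the interval,
given $g\in L^1(\lambda_p)$, apply (\ref{final}) to $x^{-p}g\in L^1(m)$. This is
Theorem \ref{thm-ui} for $p>1$ and, in view of (\ref{restr}), also for $p=1$. \qed

\subsection{Proof of Proposition \ref{prop-example}}\label{subs-example}

The Liverani--Saussol--Vaienti map of exponent $1/2$ is
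\[
  S(\xi):=\begin{cases}
    \xi\,(1+\sqrt{2\xi}), & 0<\xi\le1/2;\\
    2\xi-1, & 1/2<\xi\le1.
  \end{cases}
\]
It is exact and preserves a probability measure equivalent to the Lebesgue measure
\cite{lsv,y}. Let $T$ be its conjugate by the diffeomorphism $x=\xi^{-1/4}-1$ from
$(0,1]$ to $\rp$. Then $T$ is exact and has an invariant probability density $h>0$.
For all $n$,
\[
  m((1_Y\circ T^n)h)=\int_Yh\,dm>0=\overline m(1_Y),
\]
so (\ref{glm}) fails.

It remains to check (A1)--(A4). Here $N=2$ and $a_1=2^{1/4}-1$. With $X:=1+x$ and
$t:=\sqrt2/X^2$, the branches are
\[
  \tau_0(x)=X(1+t)^{-1/4}-1,\qquad \tau_1(x)=X(2-X^4)^{-1/4}-1,
\]
defined for $0<t\le1$ and $1\le X<2^{1/4}$, respectively. They satisfy (A1), and
\[
  \tau_0'=\frac{1+3t/2}{(1+t)^{5/4}},\qquad \tau_1'=2\,(2-X^4)^{-5/4}\ge2 .
\]
For $0<t\le1$ we have $(1+t)^{5/4}<(1+t)(1+t/4)\le1+3t/2$, so $\tau_0'>1$. As
$x\to+\infty$, $\tau_0'-1\sim t/4$ and $\tau_0''=O(t/X)$. This gives (A2) and (A3).
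Finally, $\tau_1''/(\tau_1')^2=\frac52X^3(2-X^4)^{1/4}\to0$ as $x\to a_1^-$, which is
(A4). \qed

\end{document}
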